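# Self-duality, extinction and spectral doublets in a branching-annihilation reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the reaction $A\to2A$, $2A\to\emptyset$ beyond all orders in the inverse population size, allowing also for decay and coagulation. A self-duality of the equation for the generating function yields an exact connection formula obeyed by every eigenvalue of the master equation. It expresses the extinction rate as a convergent series in an explicit, exponentially small parameter. The quasi-stationary distribution follows to any order in this parameter, with a relative error uniform in the particle number. We also prove that the low-lying excited states form doublets whose members agree to all orders of perturbation theory. We calculate their splitting, which is proportional to the square root of the extinction rate, including its prefactor.

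## I. INTRODUCTION

A self-regulating population can fluctuate about a steady size for a very long time and then vanish. Rare events of this kind matter in chemical kinetics, ecology and epidemiology [1]. They are encoded in the spectrum of the master equation. The ground state gives the extinction rate and the quasi-stationary distribution (QSD), and the excited states govern the approach to the QSD.

A standard multi-step example combines branching $A\to2A$ and annihilation $2A\to\emptyset$, with rate constants $\lambda$ and $\mu$ and $\Omega=\lambda/\mu\gg1$. Turner and Malek-Mansour [2] found its mean extinction time. Assaf and Meerson [3] calculated the extinction rate $\mu E_1$ and the QSD to leading order by a spectral method. Kessler and Shnerb [4] obtained both by a real-space WKB method, and resummed the power corrections for the parity-conserving variant $A\to3A$. The WKB theory was later extended to general multi-step processes [5].

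For single-step processes, exact sums for the mean extinction time are available [6]. Chazottes, Collet and Méléard [7] proved the leading asymptotics of the extinction rate, and approximated the ground-state eigenvector with an exponentially small error. Populations with an Allee effect have been treated recently [8]. These methods bear on our problem, because Athreya and Swart [9] showed that the annihilating system is a thinning of a single-step logistic one.

Less is known about the excited states. Their large-population limits were determined in Ref. [10], and for the logistic model each limit is doubly degenerate. That result leaves open whether, and on what scale, the degeneracy is broken at higher orders. An approximate double degeneracy is also known in the related zero-dimensional Reggeon model, where it has been confirmed numerically [11].

In this paper we derive an exact relation, Eq. (12), which holds for every eigenvalue and all admissible rate constants. It has three consequences.

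1. The extinction rate equals the convergent series (18). Thus all of its exponentially small corrections are determined, and we evaluate the first of them.
2. The QSD is obtained to every order in the same small parameter, uniformly in the particle number, Eqs. (24) and (25).
3. The excited levels form exponentially narrow doublets, with positions (29) and splittings (30).

The lowest approximations in items 1 and 2 have the accuracy attainable from Refs. [6, 7, 9]. To our knowledge, the connection formula, the complete expansion and the doublet structure are new.

The self-duality that we use is due to Athreya and Swart [9, 12]. Commuting integral operators are a classical tool for spheroidal and Coulomb spheroidal functions [13, 14], and Eq. (12) resembles the multi-instanton quantization conditions of quantum mechanics [15].

The paper proceeds as follows. Section II sets up the eigenvalue problem, and Section III derives the connection formula. Sections IV, V and VI treat the extinction rate, the QSD and the excited states. Section VII contains a discussion. The estimates are proved in three Appendices.

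## II. GENERATING FUNCTION AND EIGENVALUE PROBLEM

We add decay $A\to\emptyset$ and coagulation $2A\to A$ to the two reactions above. With $n$ particles present, branching and decay occur at rates $\lambda n$ and $\delta n$. Annihilation and coagulation occur at rates $\mu n(n-1)/2$ and $\chi n(n-1)/2$. We assume $\lambda>\delta$, $\mu+\chi>0$ and $\mu+\delta>0$. The model of Ref. [3] has $\delta=\chi=0$, and the logistic model has $\mu=0$.

The generating function $G=\sum_nP_n(t)x^n$ obeys

$$\partial_tG=(1-x)\left[\frac{\mu+(\mu+\chi)x}{2}\,\partial_x^2G+(\delta-\lambda x)\,\partial_xG\right].\tag{1}$$

Put $x=1-\alpha y$ and

$$\alpha=\frac{2\mu+\chi}{\mu+\chi},\quad\gamma=\frac{\mu+\chi}{2},\quad\sigma=\frac{\alpha\lambda}{\gamma},\quad r=\frac{\lambda-\delta}{\gamma},\quad\theta=\sigma-r>0.\tag{2}$$

Then $\partial_tG=\gamma LG$, where

$$L=y(1-y)\,\partial_y^2+y(r-\sigma y)\,\partial_y\tag{3}$$

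generates a Wright-Fisher diffusion on $[0,1]$, dual to the particle system [9]. The equation $L\varphi=-\Lambda\varphi$ has the self-adjoint form

$$(p\varphi')'+\Lambda w\varphi=0,\qquad p=e^{\sigma y}|1-y|^\theta,\qquad w=\frac{p}{y(1-y)}.\tag{4}$$

As in Ref. [3], $\varphi$ must vanish at $y=0$ and be regular at $y=1$. By Sturm-Liouville theory the eigenvalues $0<\Lambda_1<\Lambda_2<\dots$ are simple, and $\varphi_j$ has $j-1$ zeros in $(0,1)$. We normalize by $\varphi_j(1)=1$. For $n_0$ initial particles,

$$G=1-\sum_{j\ge1}a_j\varphi_j(y)e^{-\gamma\Lambda_jt},\qquad a_j=\frac{\int_0^1[1-(1-\alpha y)^{n_0}]\varphi_jw\,dy}{\int_0^1\varphi_j^2w\,dy}.\tag{5}$$

The extinction rate is $\gamma\Lambda_1$. It is convenient to introduce

$$\rho=\frac r\sigma,\quad h=\frac{\sigma}{r^2},\quad b=\sqrt{h(1-\rho)},\quad Z=\frac1{h^3(1-\rho)},\quad\nu=\frac\Lambda r.\tag{6}$$

All asymptotic statements refer to $h\to0$ with $\rho$ in a compact subset of $(0,1)$. For pure branching-annihilation,

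$$r=\theta=2\Omega,\quad\sigma=4\Omega,\quad\rho=\tfrac12,\quad h=1/\Omega,\quad Z=2\Omega^3,$$

and the eigenvalues of Ref. [3] are $E_j=\Lambda_j/2$.

## III. EXACT CONNECTION FORMULA

For arbitrary $\Lambda$, let $f(y;\Lambda)$ solve Eq. (4) with $f(0)=0$ and $f'(0)=1$. Let $g(y;\Lambda)$ be the solution analytic at $y=1$ with $g(1)=1$. We follow these solutions *outside* the interval $[0,1]$ and define

$$U(\Lambda)=\lim_{y\to+\infty}g(y;\Lambda),\qquad J(\Lambda)=\lim_{y\to-\infty}p(y)f'(y;\Lambda).\tag{7}$$

Appendix A shows that $U$ and $J$ are entire functions, given by explicit series and positive for $\Lambda\ge0$.

At an eigenvalue, $\varphi_j=g=c_jf$, where $c_j=\varphi_j'(0)$ has the sign $(-1)^{j-1}$. Being analytic at both finite singular points, $\varphi_j$ is entire. We now calculate $c_j$.

The kernel $k(y,z)=1-e^{-\sigma yz}$ satisfies

$$L_yk=\sigma yz\,(r-\sigma y-\sigma z+\sigma yz)\,e^{-\sigma yz}=L_zk.\tag{8}$$

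Apply $L_y$ to $\int_0^1k(y,z)\varphi_j(z)w(z)\,dz$ and integrate by parts twice. The boundary terms vanish, because $k=\varphi_j=0$ at $z=0$ and $p=0$ at $z=1$. So the integral solves Eq. (4) with $\Lambda=\Lambda_j$. It also vanishes at $y=0$. Therefore, for some constant $\kappa_j$ and all $y$,

$$\kappa_j\varphi_j(y)=\int_0^1\left(1-e^{-\sigma yz}\right)\varphi_j(z)w(z)\,dz.\tag{9}$$

First let $y\to+\infty$. Integrating Eq. (4) gives $\Lambda_j\int_0^1\varphi_jw\,dz=c_j$, so

$$\kappa_jU(\Lambda_j)=c_j/\Lambda_j.\tag{10}$$

Next, differentiate Eq. (9) and multiply by $p(y)$, with $y<0$. The right side becomes

$$\sigma e^\sigma(1-y)^\theta\int_0^1e^{-\sigma(1-y)(1-z)}(1-z)^{\theta-1}\varphi_j(z)\,dz.$$

Substitute $v=\sigma(1-y)(1-z)$ and let $y\to-\infty$. Dominated convergence yields

$$\kappa_jc_jJ(\Lambda_j)=\frac1\varepsilon,\qquad\varepsilon\equiv\frac{\sigma^{\theta-1}e^{-\sigma}}{\Gamma(\theta)}.\tag{11}$$

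Eliminating $\kappa_j$, we find $c_j^2=\Lambda_jU/(\varepsilon J)$. Hence, for every $j$ and every $y\in(0,1)$,

$$\boxed{\ \sqrt{\Lambda_jU(\Lambda_j)}\;f(y;\Lambda_j)=(-1)^{j-1}\sqrt{\varepsilon J(\Lambda_j)}\;g(y;\Lambda_j)\ }\tag{12}$$

No approximation has been made. By Stirling's formula, $\varepsilon$ equals $e^{-\sigma[\rho+(1-\rho)\ln(1-\rho)]}$ up to a power of $h$, so it is exponentially small.

Equation (12) is useful because the other four factors need to be known only to leading order. Let $H_\nu(\xi)=e^{\xi^2/4}D_\nu(\xi)$, where $D_\nu$ is the parabolic cylinder function [16]. It solves $H''-\xi H'+\nu H=0$, behaves as $\xi^\nu$ at $\xi\to+\infty$, and is the Hermite polynomial $He_k$ for $\nu=k=0,1,\dots$. Put $y_\xi=\rho(1+b\xi)$. We prove in Appendix B that

$$\begin{aligned}r(hb)^{-\nu}f(y_\xi;r\nu)&\to\frac{H_\nu(-\xi)}{\Gamma(1-\nu)},&\qquad(1-\rho)^\nu U(r\nu)&\to1,\\ \Big(\frac{1-\rho}{b}\Big)^{\nu}g(y_\xi;r\nu)&\to H_\nu(\xi),&h^\nu J(r\nu)&\to\frac1{\Gamma(1+\nu)}.\end{aligned}\tag{13}$$

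The convergence is uniform for $|\xi|\le1$ and for $\nu$ in compact subsets of the complex plane. It extends to the first $\xi$-derivatives.

These limits locate the spectrum. The eigenvalues are the zeros of the Wronskian of $f$ and $g$. The zeros are simple, since the $\Lambda$-derivative of the Wronskian there is proportional to $\int_0^1fgw\,dy\neq0$. With the normalization of Eq. (13), the Wronskian at $\xi=0$ tends to

$$-\frac{2H_\nu(0)H_\nu'(0)}{\Gamma(1-\nu)}=\frac{\sqrt{2\pi}}{\Gamma(-\nu)\Gamma(1-\nu)}.\tag{14}$$

This function has a simple zero at $0$ and double zeros at the positive integers. By Hurwitz's theorem, the numbers $\nu_j=\Lambda_j/r$ obey

$$\nu_1\to0,\qquad\nu_{2k}\to k,\qquad\nu_{2k+1}\to k\qquad(k=1,2,\dots),\tag{15}$$

in agreement with Ref. [10].

## IV. GROUND STATE AND THE EXTINCTION RATE

Define $S(y)=\int_0^ydz/p(z)$, which is $f(y;0)$, and put

$$S_*=S(\rho),\qquad F_0(\Lambda)=f(\rho;\Lambda)/S_*,\qquad F_1(\Lambda)=g(\rho;\Lambda).$$

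Squaring Eq. (12) at $y=\rho$, we see that $\Lambda_1$ solves

$$\Lambda=\Lambda_*R(\Lambda),\qquad\Lambda_*=\frac{\varepsilon}{S_*^2},\qquad R=\frac{JF_1^2}{UF_0^2}.\tag{16}$$

Here $R(0)=1$. Equation (13) gives $rS_*\to1$ and, locally uniformly in $|\nu|<1$,

$$Z^{-\nu}R(r\nu)\to\frac{\Gamma(1-\nu)^2}{\Gamma(1+\nu)}.\tag{17}$$

As $\nu_1\to0$, it follows that $\Lambda_1\le2Z\Lambda_*$ for small $h$. Thus $\Lambda_1$ is exponentially small.

Appendix A gives explicit positive integrals $T_0,T_1,T_U,T_J$, equal to $-F_0'(0),-F_1'(0),U'(0),J'(0)$. Each of the four functions differs from $1$ by at most $e^{|\Lambda|T_i}-1$. Put

$$T=2T_0+2T_1+T_U+T_J.$$

Differentiating Eq. (13) at $\nu=0$ shows that $T=O(r^{-1}\ln r)$.

For $0\le v\le1/4$ one has $-\ln(2-e^v)\le2v$. Therefore, in the disk $|\Lambda|\le1/(4T)$, the function $R$ is analytic and $|\ln R|\le2|\Lambda|T\le1/2$. For small $h$ this disk contains $\Lambda_1$, and $\Lambda_*T\le1/8$. On its boundary we then have $|\Lambda_*R|<|\Lambda|$. By Lagrange's inversion theorem, Eq. (16) has exactly one root in the disk, and

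$$\boxed{\ \Lambda_1=\sum_{m=1}^\infty\frac{\Lambda_*^m}{m!}\left.\frac{d^{\,m-1}}{d\Lambda^{m-1}}R(\Lambda)^m\right|_{\Lambda=0}\ }\tag{18}$$

Cauchy's inequality bounds the modulus of the $m$-th term by

$$\frac{\Lambda_*^m}{m}\,e^{m/2}(4T)^{m-1}\le\frac{2\Lambda_*}{m}\,(7\Lambda_*T)^{m-1}.\tag{19}$$

So the series converges geometrically, with an exponentially small ratio. Its coefficients are polynomials in the iterated integrals of Appendix A. The second one is $R'(0)=2T_0-2T_1-T_U+T_J$, and Eq. (17) evaluates it:

$$\Lambda_1=\Lambda_*\left\{1+\frac{\Lambda_*}{r}\big[\ln Z+3\gamma_E+o(1)\big]\right\},\tag{20}$$

where $\gamma_E$ is Euler's constant.

For pure branching-annihilation the first term of the series is

$$E_*=\frac{\Lambda_*}{2}=\frac{(4\Omega)^{2\Omega-1}e^{-4\Omega}}{2\,\Gamma(2\Omega)}\left[\int_0^{1/2}\frac{e^{-4\Omega y}\,dy}{(1-y)^{2\Omega}}\right]^{-2}.\tag{21}$$

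It contains all power corrections to the result of Ref. [3]. Watson's lemma gives $2\Omega S_*=1+(2\Omega)^{-1}+5(2\Omega)^{-2}+\dots$, and with Stirling's series we obtain

$$E_*=\frac{\Omega^{3/2}}{2\sqrt\pi}\,e^{-2\Omega(1-\ln2)}\left[1-\frac{25}{24\,\Omega}-\frac{1967}{1152\,\Omega^2}+O(\Omega^{-3})\right].\tag{22}$$

At $\Omega=20$ the two displayed corrections add up to 5.6 percent. This is the size of the deviation from numerics reported in Ref. [3]. Beyond all powers of $1/\Omega$,

$$E_1=E_*\left\{1+\frac{E_*}{\Omega}\big[\ln(2\Omega^3)+3\gamma_E+o(1)\big]\right\}.\tag{23}$$

## V. STATISTICS OF THE QUASI-STATIONARY STATE

By Eq. (5), the generating function conditioned on survival tends to $1-\varphi_1(y)/\varphi_1(1/\alpha)$. Insert Eq. (9) with $y=(1-x)/\alpha$ and expand in powers of $x$. This gives the QSD exactly:

$$\pi_n=\frac{\displaystyle\int_0^1\frac{(\sigma z/\alpha)^n}{n!}\,e^{-\sigma z/\alpha}\varphi_1(z)w(z)\,dz}{\displaystyle\int_0^1\left(1-e^{-\sigma z/\alpha}\right)\varphi_1(z)w(z)\,dz},\qquad n\ge1.\tag{24}$$

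This is the quasi-stationary form of the Poissonization relation of Ref. [9]. Since the integrands are positive, a uniform relative error in $\varphi_1$ produces a uniform relative error in $\pi_n$.

Let $\psi(y)=\min[S(y)/S_*,1]$, and let $\pi_n^*$ be Eq. (24) with $\psi$ in place of $\varphi_1$. At $\Lambda=\Lambda_1$, the ratio $\varphi_1(y)/[\varphi_1(\rho)\psi(y)]$ equals $f(y)/[S(y)F_0]$ for $y\le\rho$ and $g(y)/F_1$ for $y\ge\rho$. By Appendix A and the inequality for $-\ln(2-e^v)$, its logarithm is at most $2\Lambda_1T$ in modulus. Hence

$$\sup_{n\ge1}\left|\ln\frac{\pi_n}{\pi_n^*}\right|\le4\Lambda_1T.\tag{25}$$

One formula thus covers the peak and both tails with an exponentially small relative error. Keeping $m$ iterations for $f$ and $g$, and $m$ terms of Eq. (18), reduces the error to $O[(\Lambda_*T)^{m+1}]$, again uniformly in $n$.

For pure branching-annihilation,

$$\pi_n^*\propto\frac{(2\Omega)^n}{n!}\int_0^1z^{n-1}(1-z)^{2\Omega-1}e^{2\Omega z}\psi(z)\,dz.$$

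Replacing $\psi$ by $1$ gives, up to normalization, the Kummer-function expression of Ref. [3].

The same estimate applies to Eq. (5), where $\psi(1/\alpha)=1$ because $\rho\le1/\alpha$. Uniformly in $n_0\ge1$,

$$\lim_{t\to\infty}e^{\gamma\Lambda_1t}\,[1-P_0(t)]=\frac{\int_0^1[1-(1-\alpha y)^{n_0}]\psi w\,dy}{\int_0^1\psi^2w\,dy}\,\big[1+O(\Lambda_*T)\big].\tag{26}$$

## VI. EXCITED STATES

Fix $k\ge1$, and choose $\xi\in[-1,1]$ with $He_k(\xi)\ne0$. The function $\hat f(\nu)=r(hb)^{-\nu}f(y_\xi;r\nu)$ tends to $H_\nu(-\xi)/\Gamma(1-\nu)$. The limit has a simple zero at $\nu=k$, with slope $(k-1)!\,He_k(\xi)$. Thus $\hat f$ has exactly one zero $\nu^\circ$ near $k$. For $j=2k$ and $j=2k+1$, Eq. (15) then gives

$$\hat f(\nu_j)=(\nu_j-\nu^\circ)\big[(k-1)!\,He_k(\xi)+o(1)\big].\tag{27}$$

On the other hand, Eqs. (12) and (13) give

$$\hat f(\nu_j)=(-1)^{j-1}\left(\frac{r\varepsilon Z^{\nu_j}}{k\cdot k!}\right)^{1/2}\big[He_k(\xi)+o(1)\big].$$

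Comparing the two expressions, we obtain

$$\nu_j-\nu^\circ=(-1)^{j-1}\left[\frac{k\,r\varepsilon Z^{\nu_j}}{(k!)^3}\right]^{1/2}[1+o(1)].\tag{28}$$

The two levels are therefore exponentially close to $\nu^\circ$, one on each side.

Appendix C constructs a power series in $h$ whose $N$-th truncation lies within $O(h^{N+1})$ of some $\nu_j$. By Eqs. (15) and (28), it is the asymptotic series of *both* levels. It begins with

$$\nu_{2k},\ \nu_{2k+1}=k-\big[(3-\rho)k^2+(1-\rho)k\big]h+O(h^2).\tag{29}$$

In particular, $Z^{\nu_j}/Z^k\to1$. Using $\Lambda_1=\varepsilon r^2[1+o(1)]$ in Eq. (28), we arrive at the splitting

$$\boxed{\ \Lambda_{2k+1}-\Lambda_{2k}=2\left[\frac{k\,Z^k\,r\Lambda_1}{(k!)^3}\right]^{1/2}[1+o(1)]\ }\tag{30}$$

For pure branching-annihilation these results read

$$\begin{aligned}E_{2k},\ E_{2k+1}&=k\Omega-\tfrac12k(5k+1)+O(1/\Omega),\\ E_{2k+1}-E_{2k}&=2\left[\frac{k\,(2\Omega^3)^k\,\Omega E_1}{(k!)^3}\right]^{1/2}[1+o(1)].\end{aligned}\tag{31}$$

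The spectral gap is thus $\lambda-3\mu+O(\mu/\Omega)$. The lowest doublet is split by

$$E_3-E_2=2\pi^{-1/4}\,\Omega^{11/4}e^{-\Omega(1-\ln2)}\,[1+o(1)].$$

## VII. FINAL COMMENTS

The extinction rate and the doublet splittings come from one relation, Eq. (12). At the ground state its left side vanishes as $\sqrt\Lambda$, which produces a shift of order $\varepsilon$. At an excited level it vanishes linearly, which produces two shifts of order $\pm\sqrt\varepsilon$, up to powers of $h$.

The doublets have a simple interpretation. Each level $k$ can be supported either by the growth of a small population, near $y=0$, or by fluctuations about the metastable state, near $y=\rho$. The two regions look quite different, and one would expect the power corrections to detune them. The operator in Eq. (9) exchanges the two regions and commutes with $L$. It plays the part of the reflection in a symmetric double well.

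The formula (12) and the representation (24) hold for all admissible rates. The convergence of Eq. (18) is proved for sufficiently small $h$. Equations (29) and (30) are proved for each fixed $k$, and we have not treated $k$ growing with $\Omega$. The identity (8) relies on binary branching, so other offspring distributions would require a different argument.

## Appendix A

Here we construct the series used in the text. Write $q=f/S$ and $Q=pf'$. Two integrations of Eq. (4) give the Volterra equations

$$\begin{aligned}q(y)&=1-\Lambda\int_0^yS(z)\Big[1-\frac{S(z)}{S(y)}\Big]w(z)\,q(z)\,dz,&&0<y<1,\\ g(y)&=1-\Lambda\int_y^1[S(z)-S(y)]\,w(z)\,g(z)\,dz,&&0<y<1,\\ g(y)&=1+\Lambda\int_1^y\Big[\int_z^y\frac{ds}{p(s)}\Big]|w(z)|\,g(z)\,dz,&&y>1,\\ Q(y)&=1+\Lambda\int_y^0\Big[\int_y^z|w(s)|\,ds\Big]\frac{Q(z)}{p(z)}\,dz,&&y<0.\end{aligned}\tag{A1}$$

Each kernel is nonnegative and increases as $y$ moves away from the starting point of the integration. Up to $y=\rho,\ \rho,\ +\infty,\ -\infty$, respectively, it is therefore bounded by its value there. These majorants have the integrals

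$$\begin{aligned}T_0&=\int_0^\rho S\,(1-S/S_*)\,w\,dz,&T_1&=\int_\rho^1(S-S_*)\,w\,dz,\\ T_U&=\int_1^\infty|w(z)|\int_z^\infty\frac{ds}{p(s)}\,dz,&T_J&=\int_{-\infty}^0\frac1{p(z)}\int_{-\infty}^z|w(s)|\,ds\,dz.\end{aligned}\tag{A2}$$

All four are finite. The integrands are integrable at the finite endpoints and are $O(z^{-2})$ at infinity.

The $m$-th iterate of each equation is an integral over an ordered $m$-tuple, so it is bounded by $|\Lambda|^mT_i^m/m!$. Hence each solution differs from $1$ by at most $e^{|\Lambda|T_i}-1$ on the stated range. The limits (7) exist, locally uniformly in $\Lambda$, by dominated convergence. The same argument applies with $y_\xi$ in place of $\rho$. Thus $f(y_\xi)$, $g(y_\xi)$, $U$ and $J$ are real entire functions of $\Lambda$ of order at most one. For $\Lambda\le0$ in the first two equations, and $\Lambda\ge0$ in the last two, all iterates are nonnegative.

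These four functions have only real zeros. Indeed, suppose that $f$, $g$ or $Q$ vanishes at a finite point $y$. Multiply Eq. (4) by the conjugate solution and integrate between the starting point and $y$. The boundary terms vanish, so $\Lambda\int|\varphi|^2w=\int p|\varphi'|^2$, and $\Lambda$ is real. Hurwitz's theorem passes this property to the limits $U$ and $J$.

## Appendix B

Here we prove Eq. (13), first on a real interval of $\nu$ and then in the complex plane. In the variable $u=y/\rho$, Eq. (4) is $\mathcal L\varphi=-\nu\varphi$, with

$$\mathcal L=hu(1-\rho u)\,\partial_u^2+u(1-u)\,\partial_u.$$

Let $s$ range over a compact subinterval of $(0,\infty)$. We use the positive functions

$$M(X)=X\,{}_1F_1(1-s;2;-X),\qquad N(X)={}_1F_1(-s;1;-X),\qquad H_{-s}(\zeta).$$

The first two solve $XM''+XM'=sM$ and $XN''+(X+1)N'=sN$. Both behave as $X^s/\Gamma(1+s)$ at large $X$. The standard asymptotic expansions [16] show that, for $X>0$ and $\zeta\ge-1$,

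$$\begin{gathered}A\equiv s-\frac{XM'}{M}=O\Big(\frac1{1+X}\Big),\qquad\tilde A\equiv s-\frac{XN'}{N}=O\Big(\frac1{1+X}\Big),\\ C\equiv\frac{H_{-s}''}{H_{-s}}=O\Big(\frac1{1+\zeta^2}\Big),\qquad\frac{H_{-s}'}{H_{-s}}=O(1).\end{gathered}\tag{B1}$$

We build a trial function $\Psi_s$ for each of the four limits.

**(i) The function $f$, with $\nu=-s$ and $0<u\le1+b$.** Take $\Psi_s=M(u/h)B(u)$, where $B=b^{-s}H_{-s}[(1-u)/b]$, and put $\beta=B'/B$. Using $b^2B''+(1-u)B'=sB$, we find

$$\frac{\mathcal L\Psi_s}{\Psi_s}-s=(1-\rho)uA+\frac{\rho\,u(1-u)}{1-\rho}\,C+2h(s-A)(1-\rho u)\beta.$$

By Eq. (B1), $uA=O(h)$, $(1-u)C=O(b)$ and $h\beta=O(h/b)$. The right side is therefore $O(\sqrt h)$.

**(ii) The function $g$, with $\nu=-s$ and $1-b\le u<1/\rho$.** Take $\Psi_s=u^sB(u)$, now with $B=b^{-s}H_{-s}[(u-1)/b]$. In the same way,

$$\frac{\mathcal L\Psi_s}{\Psi_s}-s=\frac{\rho\,u(1-u)}{1-\rho}\,C+hs(1-\rho u)\Big(\frac{s-1}{u}+2\beta\Big)=O(\sqrt h).$$

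**(iii) The function $g$, with $\nu=s$ and $u>1/\rho$.** Take $\Psi_s=(1-1/u)^s$. As $\Psi_s''/\Psi_s=O(u^{-3})$,

$$-\frac{\mathcal L\Psi_s}{\Psi_s}-s=hu(\rho u-1)\frac{\Psi_s''}{\Psi_s}=O(h).$$

**(iv) The flux $Q$, with $\nu=s$ and $\tau=-u>0$.** Equation (4) gives $(Q'/|w|)'=\Lambda Q/p$. This is $\mathcal MQ=sQ$, where

$$\mathcal M=h\tau(1+\rho\tau)\,\partial_\tau^2+[\tau(1+\tau)+h(1+2\rho\tau)]\,\partial_\tau.$$

Take $\Psi_s=N(\tau/h)(1+\tau)^{-s}$. Then, uniformly in $\tau$,

$$\frac{\mathcal M\Psi_s}{\Psi_s}-s=-(1-\rho)\tau\tilde A+O(h)=O(h).$$

In all four cases the true solution $\phi$ is positive and obeys an equation $(a\phi')'=s\,c\,\phi$ with $a,c>0$. The trial function obeys the same equation with $s$ replaced by a function $\tilde s=s+O(\sqrt h)$. The quantity $a(\phi\Psi'-\Psi\phi')$ vanishes at the starting point and has derivative $(\tilde s-s)c\,\phi\Psi$. So $\Psi/\phi$ is monotone whenever $\tilde s-s$ has one sign.

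Take $\eta$ to be a sufficiently large multiple of $\sqrt h$. It follows that $\phi$ lies between $\Psi_{s-\eta}$ and $\Psi_{s+\eta}$, once these are normalized like $\phi$ at the starting point. The normalized trial functions have the following values at $u=1+b\xi$, $u=1+b\xi$, $u=\infty$ and $\tau=\infty$, respectively, up to factors $1+o(1)$:

$$\frac{(hb)^{-s}H_{-s}(-\xi)}{r\,\Gamma(1+s)},\qquad\Big(\frac{1-\rho}{b}\Big)^{s}H_{-s}(\xi),\qquad(1-\rho)^{-s},\qquad\frac{h^{-s}}{\Gamma(1+s)}.$$

Since $h^\eta\to1$, the shifts $\pm\eta$ do not affect these asymptotics. This proves each limit in Eq. (13) on a real interval of $\nu$, uniformly in $\xi$.

To reach complex $\nu$ we use a classical argument for entire functions with real zeros [17]. Let $\Phi(\nu)$ be any of the four left sides of Eq. (13). Let $[\nu_0-d,\nu_0+d]$ be an interval on which it is positive and has a positive limit. By Appendix A and Hadamard's theorem,

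$$\Phi(\nu_0+z)=\Phi(\nu_0)\,e^{\omega z}\prod_i(1-z/z_i)\,e^{z/z_i},$$

with real $\omega$ and real $z_i$, $|z_i|>d$. The function $\ln\Phi$ is concave on the interval, so convergence at the midpoint and the two ends bounds $\omega$. Moreover,

$$d^2\sum_iz_i^{-2}\le-\sum_i\ln\Big(1-\frac{d^2}{z_i^2}\Big)=\ln\frac{\Phi(\nu_0)^2}{\Phi(\nu_0+d)\,\Phi(\nu_0-d)}=O(1).$$

As $|(1-z)e^z|\le e^{|z|^2/2}$, the functions $\Phi$ are bounded on compact sets, uniformly in $h$ and $\xi$. Vitali's theorem now gives Eq. (13) for complex $\nu$. The convergence is uniform in $\xi$, since the argument applies along any convergent sequence of values of $\xi$.

Finally, in the variable $\xi$ the coefficients of the differential equation converge uniformly on $[-1,1]$ to those of $H''-\xi H'+\nu H=0$. Uniformly bounded solutions therefore have uniformly bounded first and second derivatives. Hence the first derivatives converge too.

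## Appendix C

Here we derive the power series (29). In the variable $X=ry$,

$$-L/r=L_0+hL_1,\qquad L_0=-X\partial_X^2-X\partial_X,\qquad L_1=\rho X^2\partial_X^2+X^2\partial_X.$$

Both operators preserve the span of $X^ne^{-X}$, $n\ge1$. This space has the basis $M_k=Xe^{-X}L^{(1)}_{k-1}(X)$, where $L^{(1)}_{k-1}$ is a Laguerre polynomial, and $L_0M_k=kM_k$. The Rayleigh-Schrödinger recursion starting from $M_k$ can thus be solved within this space at every order.

Truncation at order $N$ gives a function in the domain of $L$. Its residual is $h^{N+1}Xe^{-X}$ times a polynomial in $X$ and $h$. For $\theta\ge1$,

$$w\,dy=e^{\sigma y}(1-y)^{\theta-1}\frac{dX}{X}\le e^{X+1}\frac{dX}{X},$$

and the density tends pointwise to $e^X/X$. So the residual has norm $O(h^{N+1})$, while the norm of the function has a positive limit. By self-adjointness, some $\nu_j$ lies within $O(h^{N+1})$ of the truncated eigenvalue series.

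The first-order coefficient is the expectation of $L_1$ in the state $M_k$, with weight $e^X/X$. Using $XM_k''=-XM_k'-kM_k$ and integrating by parts, we find that it equals

$$-\rho k\langle X\rangle-\tfrac12(1-\rho)\big(\langle X\rangle+\langle X^2\rangle\big).$$

The averages are taken with density proportional to $M_k^2e^X/X$. The Laguerre recurrence gives $\langle X\rangle=2k$ and $\langle X^2\rangle=6k^2$. The coefficient is therefore $-(3-\rho)k^2-(1-\rho)k$, as stated in Eq. (29).
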